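# Universal graphs at $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there can be a single universal graph on $\aleph_{\theta+1}$ while $\aleph_\theta$ is a singular strong limit cardinal violating the Singular Cardinal Hypothesis. This includes $\theta=\omega$ and $\theta=\omega_1$. For $\theta=\omega$ we determine the exact consistency strength.

## 1. Introduction

Let $u_\lambda$ be the least size of a family of graphs on $\lambda$ such that every graph on $\lambda$ embeds, as an induced subgraph, into a member of the family. If $2^\kappa=\kappa^+$, then $u_{\kappa^+}=1$. For singular strong limit $\kappa$ with $2^\kappa>\kappa^+$, the known positive results all start from a supercompact cardinal.

* Džamonja and Shelah [DS] obtained $u_{\kappa^+}\le\kappa^{++}<2^\kappa$ for a large $\kappa$ of cofinality $\omega$. Cummings, Džamonja, Magidor, Morgan and Shelah [CDMMS] treated uncountable cofinality.
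* Cummings, Džamonja and Morgan [CDM] obtained $u_{\kappa^+}\le\kappa^{++}$ and $2^\kappa=\kappa^{+3}$ for $\kappa=\aleph_\omega$. Davis [D] did the same for $\kappa=\aleph_\theta$ with $\theta$ regular and uncountable.
* Poór and Shelah [PS] obtained $u_\lambda=1$ for a prescribed regular $\lambda\in(\kappa,2^\kappa)$, with $\kappa$ a former supercompact cardinal that is not collapsed to a small singular. They mention the case $\kappa=\aleph_\omega$ as intended future work. I know of no proof of that case in the literature.

A *tuple* is a nonempty finite sequence. A *$\mu$-colouring* of a set is a function from its tuples to a set of $\mu$ colours. An *embedding* of a colouring $c$ into a colouring $d$ is an injection $f$ with $d(f(\bar x))=c(\bar x)$ for all $\bar x$.

Let $U(\lambda,\mu)$ say that some $\mu$-colouring of $\lambda$ embeds all $\mu$-colourings of $\lambda$. If $d$ witnesses $U(\lambda,2)$, then joining distinct $x,y$ when $d(x,y)=d(y,x)=1$ gives a universal graph. Universal directed graphs and $k$-uniform hypergraphs are obtained in the same way.

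**Theorem A.** Assume GCH and let $\kappa$ be supercompact. Let $\theta<\kappa$ be a limit ordinal with $\theta<\aleph_\theta$, and let $\omega^\ell$ be the last term of its Cantor normal form. Let $\gamma\ge2$ be a successor ordinal with $\gamma\cdot\omega^\ell=\omega^\ell$. Then in a forcing extension with no new subsets of $\theta$:

1. $\kappa=\aleph_\theta$ is a strong limit cardinal;
2. $2^{\aleph_\theta}=2^{\aleph_{\theta+1}}=\aleph_{\theta+\gamma}$;
3. $U(\aleph_{\theta+1},\mu)$ holds whenever $2\le\mu<\aleph_\theta$. In particular, there is a universal graph on $\aleph_{\theta+1}$.

Every finite $\gamma\geq2$ is allowed. If $\theta$ is a cardinal, so is every successor ordinal $\gamma$ with $2\le\gamma<\theta$.

**Theorem B.** The following are equiconsistent over ZFC.

1. There is a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.
2. $\aleph_\omega$ is a strong limit cardinal, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and there is a universal graph on $\aleph_{\omega+1}$.

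In (2) one may add that $U(\aleph_{\omega+1},\aleph_n)$ holds for all $n<\omega$.

Theorem A replaces the families of size $\aleph_{\theta+2}$ in [CDM] and [D] by one graph, and it allows other values of $2^{\aleph_\theta}$. Theorem B reduces the supercompact cardinal to the optimal hypothesis. The bound on $\mu$ is sharp: by [PS, §1], there is no universal $\kappa$-edge-coloured graph on $\kappa^+$ when $\kappa$ is a singular strong limit and $2^\kappa>\kappa^+$. Unlike [PS], we do not treat graphs on cardinals above $\kappa^+$.

**Method and credits.** The idea of colouring edges by codes for names is from [PS], where it is used with ultrafilters that are $\kappa^{++}$-directed modulo bounded sets. We remove that requirement by storing a bounded correction in each vertex (§2). The preparation then need not anticipate the singularizing forcing.

The preparation (§3) is a version of Shelah's forcing [S], with an ordering borrowed from Baumgartner [B]; see also Mekler [M]. The singularizing forcing (§4) is a version of Radin forcing with collapses in the style of Foreman and Woodin [FW], as used in [CDM, D]. We prove what we need about both. Section 5 follows the outline of Woodin's lifting argument (see [C]), with a new replacement for its surgery step.

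We write $q\le p$ when $q$ is stronger. "$\kappa$-closed" refers to sequences of length less than $\kappa$.

## 2. The transfer lemma

Let $\kappa$ be inaccessible. Say that a forcing $\mathbb R$ has *bounded reading* if there is a name $\dot\pi$ for a function from the ground model's $V_\kappa$ to $2$ with the following property. For every name $\dot X$ for a function $\kappa\to2$, there is $b:\kappa\to V_\kappa$ in $V$ such that
$$\Vdash\ \dot X(\zeta)=\dot\pi(b(\zeta))\text{ for all sufficiently large }\zeta<\kappa .$$

**Lemma 2.1.** Suppose $U(\kappa^+,\kappa)$ holds. Suppose $\mathbb R$ has bounded reading, preserves $\kappa^+$, and keeps $\kappa$ a strong limit cardinal. Then $\mathbb R$ forces $U(\kappa^+,\mu)$ whenever $2\le\mu<\kappa$.

*Proof.* Bounded reading extends to functions $X:\kappa\to\mu$. Code $X(\zeta)$ by the bits in the interval $[\mu\cdot\zeta,\mu\cdot(\zeta+1))$, and group the corresponding $\mu$ values of $b$ into one element of $V_\kappa$. Let $\pi:V_\kappa\to\mu$ be the resulting decoding function in the extension.

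In $V$, fix a universal colouring $d$ of $\kappa^+$ with colour set $V_\kappa$. In the extension, $\kappa^+\times{}^{<\kappa}\mu$ has size $\kappa^+$. Define a $\mu$-colouring $D$ of this set as follows. If $d(v_0,\dots,v_{n-1})=(k,\zeta,z)$ with $k<n$ and $\zeta<\kappa$, put
$$D\big((v_0,t_0),\dots,(v_{n-1},t_{n-1})\big)=\begin{cases}t_k(\zeta)&\text{if }\zeta\in\operatorname{dom}t_k,\\ \pi(z)&\text{otherwise.}\end{cases}$$
In all other cases let the value be $0$.

Let $\dot c$ name a $\mu$-colouring of $\kappa^+$. For each $\eta<\kappa^+$, fix in $V$ an injection $e_\eta$ from the tuples with maximum $\eta$ into $\kappa$. Let $\dot X_\eta$ name the function with $X_\eta(e_\eta(\bar\xi))=c(\bar\xi)$ and value $0$ elsewhere. Let $b_\eta$ read $\dot X_\eta$. Define in $V$
$$c^*(\bar\xi)=(k,\zeta,b_\eta(\zeta)),$$
where $\eta=\max\bar\xi$, $k$ is least with $\xi_k=\eta$, and $\zeta=e_\eta(\bar\xi)$. Let $f$ embed $c^*$ into $d$.

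In the extension, choose $\zeta_\eta<\kappa$ such that $X_\eta$ and $\pi\circ b_\eta$ agree from $\zeta_\eta$ on. Then $\eta\mapsto(f(\eta),X_\eta{\restriction}\zeta_\eta)$ embeds $c$ into $D$. ∎

## 3. Forcing $U(\kappa^+,\kappa)$

Let $\kappa$ be inaccessible. Put $\Omega_\delta=\delta\times\kappa$ and $\Omega=\Omega_{\kappa^+}$. The *height* of a vertex $(\delta,i)\in\Omega$ is $\delta$. The height of a tuple of vertices is the largest height of an entry.

We add a colouring of $\Omega$ together with embeddings $f_t$, for $t\in I$. Usually $I$ is an ordinal, but §5 requires that $I$ may be any tree. Write $I_t$ for the set of strict predecessors of $t$.

### Definition of the forcing

Suppose strictly increasing functions $h_t:\kappa^+\to\kappa^+$ are given. A *precondition* is a quadruple $p=(w,m,a,\langle f_t:t\in a\rangle)$ such that:

* $w\subseteq\Omega$ and $a\subseteq I$ have size less than $\kappa$;
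* $m$ is a partial function from tuples in $w$ to $\kappa$;
* $f_t$ is a partial function from $\kappa^+$ to $w$, and $f_t(\xi)$ has height $h_t(\xi)$.

A tuple is *coloured* if it is in $\operatorname{dom}m$. It is *covered by $t$* if all its entries are in $\operatorname{ran}f_t$. We call $p$ *full below $\delta$* if every tuple from $w\cap\Omega_\delta$ is coloured, and *full* if this holds for $\delta=\kappa^+$.

Inclusions and unions of preconditions are taken componentwise. Put $q\le p$ if $q\supseteq p$ and

$(*)$ the sets of *new values* $\operatorname{ran}(f^q_t\setminus f^p_t)$, for $t\in a^p$, are pairwise disjoint and disjoint from $w^p$.

This relation is transitive. If $q\le p$, then for distinct $t,t'\in a^p$ the set $\operatorname{ran}f_t\cap\operatorname{ran}f_{t'}$ is the same in $q$ as in $p$. Also, a tuple from $w^p$ that is covered by $t\in a^p$ in $q$ is already covered by $t$ in $p$.

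Let $p|J$ result from discarding the indices outside $J$. Let $p{\restriction}\delta$ result from discarding the vertices of height at least $\delta$, together with the parts of $m$ and of the $f_t$ that involve them. Both operations preserve $\le$, and $p\le p|J$.

A *system* on $I$, and posets $Q(J)$ for downward closed $J\subseteq I$, are defined by simultaneous recursion. For each $t$, the system specifies $h_t$. For each tuple $\bar\xi$ from $\kappa^+$, it also specifies a maximal antichain $E_t(\bar\xi)$ of $Q(I_t)$ and an assignment of a *value* in $\kappa$ to each member of this antichain. We require:

> all vertices of members of $E_t(\bar\xi)$ have height less than $h_t(\max\bar\xi)$.

These antichains describe a $Q(I_t)$-name $\dot c_t$ for a $\kappa$-colouring of $\kappa^+$. The poset $Q(J)$ consists of the preconditions $p$ with $a\subseteq J$ that satisfy:

**(C1)** If $f_t(\bar\xi)$ is coloured, then $p\le e$ for some $e\in E_t(\bar\xi)$ whose value is $m(f_t(\bar\xi))$.

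**(C2)** Every tuple covered by two distinct indices is coloured.

Write $Q=Q(I)$. If $p\in Q$ and $J$ is downward closed, then $p|J\in Q(J)$. Each instance of $(*)$, (C1) or (C2) concerns finitely many vertices and indices. It follows that the union of a directed set of fewer than $\kappa$ conditions is a condition, and is their greatest lower bound. So $Q$ is $\kappa$-directed closed.

**Lemma 3.1.** Let $p\in Q$ be full below $\delta\le\kappa^+$. Let $J$ be downward closed, and let $r\le p|J$ in $Q(J)$. Then $q=p\cup(r{\restriction}\delta)$ is a condition below $p$. Moreover, $q\le e$ whenever $r\le e$ and $w^e\subseteq\Omega_\delta$.

*Proof.* We have $q|J\subseteq r$, and nothing is added at indices outside $J$. So $(*)$ for $q\le p$ and for $q\le e$ is inherited from $r$.

For (C1), let $\bar v=f^q_t(\bar\xi)$ be coloured in $q$. There are three cases.

* The height of $\bar v$ is less than $\delta$ and $t\in J$. Then (C1) for $r$ gives a witness $e$. Since $w^e\subseteq\Omega_\delta$, we have $q\le e$.
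* The height is less than $\delta$ and $t\notin J$. Then $\bar v$ is covered by $t$ in $p$, and it is coloured in $p$ by fullness. Use (C1) for $p$.
* The height is at least $\delta$. Then $\bar v$ is coloured in $p$, and $t\in a^p$. So $\bar v$ is covered by $t$ in $p$. Use (C1) for $p$.

For (C2), let $\bar v$ be covered by distinct $t,t'$ in $q$. If both are in $a^p$, use (C2) for $p$. Otherwise say $t\notin a^p$. Then $t\in J$ and $\bar v$ has height less than $\delta$. If $t'\in J$, use (C2) for $r$. If $t'\notin J$, then $\bar v$ lies in $w^p$ and is coloured by fullness. ∎

**Lemma 3.2.** The full conditions are dense. Each $Q(J)$ is a complete suborder of $Q$. A generic filter yields a total colouring $m$ of $\Omega$ and embeddings $f_t$ of $c_t$ into $m$.

*Proof.* We show by induction on $\delta$ that each tuple $\bar v$ of height $\delta$ is coloured by densely many conditions. Given a condition, add the entries of $\bar v$ to $w$. By the induction hypothesis and closure, we can extend in $\omega$ rounds to a condition $p$ that is full below $\delta$. Suppose $\bar v$ is still uncoloured.

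If no index covers $\bar v$, give it colour $0$. Otherwise write $\bar v=f^p_t(\bar\xi)$. Choose $r\in Q(I_t)$ below $p|I_t$ and below some $e\in E_t(\bar\xi)$. By Lemma 3.1, $q=p\cup(r{\restriction}\delta)$ extends both $p$ and $e$. It does not colour $\bar v$, so by (C2) only $t$ covers $\bar v$ in $q$. Colour $\bar v$ by the value of $e$. This completes the induction, and closure now gives the density of full conditions.

Since restriction preserves $\le$, conditions of $Q(J)$ that are compatible in $Q$ are compatible in $Q(J)$. For full $p$, Lemma 3.1 with $\delta=\kappa^+$ shows that every extension of $p|J$ in $Q(J)$ is compatible with $p$. Hence $Q(J)$ is a complete suborder.

Finally, we can always add $t$ to $a$, and let an undefined $f_t(\xi)$ be a fresh vertex of height $h_t(\xi)$. So the generic $f_t$ is total. It is injective since $h_t$ is, and it preserves colours by (C1). ∎

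From now on, $\langle S_\alpha:\alpha<\chi\rangle$ denotes an *almost disjoint family*: the $S_\alpha$ are unbounded subsets of $\kappa^+$ with pairwise bounded intersections.

**Lemma 3.3.** If $I\le\chi$ is an ordinal and $\operatorname{ran}h_\alpha\subseteq S_\alpha$ for all $\alpha\in I$, then $Q$ is $\kappa^+$-cc.

*Proof.* Take $\kappa^+$ full conditions. We may assume that their vertex sets and index sets form $\Delta$-systems with roots $w$ and $a$. We may also assume that they agree on the colours of tuples from $w$, and on $\operatorname{ran}f_\alpha\cap w$ for $\alpha\in a$.

Choose $\delta<\kappa^+$ above all heights in $w$ and above $S_\alpha\cap S_\beta$ for all distinct $\alpha,\beta\in a$. Choose $p$ in the family with all heights in $w^p\setminus w$ above $\delta$. Then choose another member $q$ with all heights in $w^q\setminus w$ above $\delta$ and above all heights in $w^p$.

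The union $s=p\cup q$ is a precondition. It extends $p$ and $q$, because the sets $S_\alpha\setminus\delta$ for $\alpha\in a$ are pairwise disjoint.

For (C1), take a coloured tuple covered by $\alpha$, say a tuple from $w^p$. If $\alpha\in a^p$, the tuple is covered by $\alpha$ in $p$. Otherwise it is covered by $\alpha$ in $q$. As $p$ and $q$ are full, one of them supplies the witness.

For (C2), take a tuple covered by two indices. If both are in $a$, the tuple lies in $w^p$, since $s\le p$. Otherwise one of the indices occurs in only one of $p,q$, and the tuple lies in the vertex set of that condition. In either case it is coloured. ∎

**Proposition 3.4.** Suppose $\chi>\kappa^+$ is regular, $\chi^{\kappa^+}=\chi$, and $\langle S_\alpha:\alpha<\chi\rangle$ is almost disjoint. Then there is a system on $\chi$, with $\operatorname{ran}h_\alpha\subseteq S_\alpha$, whose poset forces $U(\kappa^+,\kappa)$ and $2^\kappa=2^{\kappa^+}=\chi$.

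We call such a poset a *$(\kappa,\chi)$-preparation*.

*Proof.* At stage $\alpha$, suppose we are given a $Q(\alpha)$-name for a colouring, described by maximal antichains $E_\alpha(\bar\xi)$. These have size at most $\kappa$ by Lemma 3.3. At most $\kappa$ tuples have a given maximum, so a suitable $h_\alpha:\kappa^+\to S_\alpha$ exists.

Each $Q(\alpha)$, for $\alpha\le\chi$, has size at most $\chi$ and has at most $\chi$ such names. Each such $Q(\chi)$-name is a $Q(\alpha)$-name for all large $\alpha<\chi$. So the usual bookkeeping treats all of them, and Lemma 3.2 gives $U(\kappa^+,\kappa)$.

Counting names gives $2^{\kappa^+}\le\chi$. By $(*)$, the ranges of distinct generic $f_\alpha$ meet in fewer than $\kappa$ vertices. Thus the functions $f_\alpha{\restriction}\kappa$ are distinct, and $2^\kappa=(\kappa^+)^\kappa\ge\chi$. ∎

## 4. Making $\kappa$ a small singular cardinal

Fix a cardinal $\rho=\aleph_\sigma$ and ordinals $\ell,\gamma<\rho$ with $\ell\geq1$, $\gamma\geq2$ and $\gamma\cdot\omega^\ell=\omega^\ell$. For a cardinal $\nu\ge\rho$ and an inaccessible $\nu'>\nu$, put
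$$\nu^*=\nu^{+\gamma+1},\qquad \mathbb C(\nu,\nu')=\operatorname{Col}(\nu^*,{<}\nu').$$

### Points

We define *points* $x=(\kappa_x,\langle F^x_i:i<o(x)\rangle)$ by recursion on $\kappa_x$. We require that $\kappa_x>\rho$ is inaccessible, that $2^{\kappa_x}<\kappa_x^*$, and that the *order* $o(x)$ is at most $\ell$.

Let $P_i(\nu)$ be the set of pairs $(y,c)$ such that $y$ is a point of order $i$, $\kappa_y<\nu$, and $c\in\mathbb C(\kappa_y,\nu)$. A set of such pairs is *open* if it is closed under strengthening $c$ in $\mathbb C(\kappa_y,\nu)$.

A set $A\subseteq\bigcup_{i<o(x)}P_i(\kappa_x)$ is *$x$-large* if $A\cap P_i(\kappa_x)\in F^x_i$ for all $i<o(x)$. Put $A|y=A\cap\bigcup_{i<o(y)}P_i(\kappa_y)$.

The remaining requirements on $x$, for each $i<o(x)$, are as follows.

**(F1)** $F^x_i$ is a proper $\kappa_x$-complete filter in the lattice of open subsets of $P_i(\kappa_x)$. It contains $\{(y,c):\kappa_y>\beta\}$ for each $\beta<\kappa_x$. If it contains $B_s$ for all $s\in V_{\kappa_x}$, then it contains $\{(y,c):\forall s\in V_{\kappa_y}\ (y,c)\in B_s\}$.

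**(F2)** If $A$ is $x$-large, then $\{(y,c)\in P_i(\kappa_x):A|y\text{ is }y\text{-large}\}\in F_i^x$.

**(F3)** Let $T$ be a set of triples $(y,B,c)$, where $(y,c)\in P_i(\kappa_x)$ and $B$ is $y$-large. Suppose $T$ is closed under strengthening $c$. Then there is an $x$-large $A$ such that either

* (a) no $(y,B,c)\in T$ has $(y,c)\in A$, or
* (b) $(y,A|y,c)\in T$ for all $(y,c)\in A\cap P_i(\kappa_x)$.

**Lemma 4.1.** If $\kappa>\rho$ is supercompact and $2^\kappa=\kappa^{+\gamma}$, then there is a point $u$ with $\kappa_u=\kappa$ and $o(u)=\ell$.

*Proof.* Let $j:V\to M$ witness $2^\kappa$-supercompactness. We construct points $u_i=(\kappa,\langle F_k:k<i\rangle)$ for $i\le\ell$. By the closure of $M$, they belong to $M$ and are points there too.

Given $u_i$, say that $q\in\mathbb C(\kappa,j(\kappa))^M$ *decides* an open set $B\subseteq P_i(\kappa)$ if either $(u_i,q)\in j(B)$, or $(u_i,q')\notin j(B)$ for all $q'\le q$. Choose a directed $K_i\subseteq\mathbb C(\kappa,j(\kappa))^M$ such that

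$(\dagger)$ any $\kappa$ open subsets of $P_i(\kappa)$ are decided by a single member of $K_i$.

Here a singleton suffices, since the collapse is $(2^\kappa)^+$-closed. Let $F_i$ consist of the open $B$ such that $(u_i,q)\in j(B)$ for some $q\in K_i$.

We check the requirements for $u_k$, given that $u_i$ is a point for each $i<k$. Property (F1) follows from $(\dagger)$ and $\operatorname{crit}(j)=\kappa$. Property (F2) follows from $j(A)|u_i=A|u_i$.

For (F3), consider the open set $T'=\{(y,c):\exists B\ (y,B,c)\in T\}$. If $T'\notin F_i$, then the set of pairs with no strengthening in $T'$ belongs to $F_i$. This gives (a).

Otherwise $(u_i,A_0,q)\in j(T)$ for some $q\in K_i$ and some $u_i$-large $A_0$. Since $j(A_0)|u_i=A_0$, the set $A_1=\{(y,c)\in P_i(\kappa):(y,A_0|y,c)\in T\}$ is in $F_i$. Then $A_0\cup A_1\cup\bigcup_{i<i'<k}P_{i'}(\kappa)$ satisfies (b). ∎

### The forcing

Let $x$ be a point and let $\tau\in[\rho,\kappa_x)$ be a cardinal. A condition in $\mathbb R(\tau,x)$ is a sequence
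$$p=\langle c_0,(x_1,A_1),c_1,\dots,(x_n,A_n),c_n,(x_{n+1},A_{n+1})\rangle,\qquad x_{n+1}=x.$$
The $x_k$ are points and $A_k$ is $x_k$-large. Writing $\nu_0=\tau$ and $\nu_k=\kappa_{x_k}$, we require $\nu_0<\dots<\nu_{n+1}$ and $c_k\in\mathbb C(\nu_k,\nu_{k+1})$.

We put $q\le p$ if the following hold.

* The first collapse of $q$ extends $c_0$. Each $x_k$ occurs in $q$ with a subset of $A_k$, and for $k\le n$ it is followed by an extension of $c_k$.
* If $(y,B),c$ occurs in $q$, where $y$ is new, and $x_k$ is the first point of $p$ above $y$, then $(y,c)\in A_k$ and $B\subseteq A_k$.

Write $p=(s,A_{n+1})$, where the *stem* $s\in V_{\kappa_x}$ is the part ending with $c_n$. Put $\operatorname{top}(s)=\nu_n$. Write $s'\preceq s$ if the two stems have the same top and $(s',A)\le(s,A)$; this does not depend on $A$.

Conditions with the same stem are compatible. So $\mathbb R(\tau,x)$ is $\kappa_x^+$-cc, and it has size at most $2^{\kappa_x}$.

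By (F1) and (F2), for any $i<o(x_k)$ we can insert a point $y$ of order $i$ immediately before $x_k$, with $\kappa_y$ arbitrarily large below $\nu_k$. The inserted part is $(y,A_k|y),c$ for a suitable $(y,c)\in A_k$.

**Lemma 4.2.** For every condition $(s,A)$ and statement $\varphi$, some $(s',A')\le(s,A)$ with $s'\preceq s$ decides $\varphi$.

*Proof.* Let $X^0$ be the set of stems of conditions forcing $\varphi$, and let $X^1$ be the corresponding set for $\neg\varphi$. For $t\in X^0\cup X^1$, choose a witnessing condition $(t,A_t)$. For each stem $t$, each $\epsilon<2$ and each $i<o(x)$, let $A_{t,\epsilon,i}$ be given by (F3) for
$$\{(y,B,c):o(y)=i,\ t^\frown\langle(y,B),c\rangle\in X^\epsilon\}.$$
By (F1), there is a large $A^*\subseteq A$ such that each $(y,c)\in A^*$ lies in all the sets $A_t$ and $A_{t,\epsilon,i}$ with $t\in V_{\kappa_y}$.

If $t\in X^0$, then $(t,A^*)\Vdash\varphi$. To see this, take any extension of $(t,A^*)$. From the sets attached to its points above $\operatorname{top}(t)$, delete the pairs $(y,c)$ with $t\notin V_{\kappa_y}$. The result is a condition extending $(t,A_t)$. The same applies to $X^1$ and $\neg\varphi$.

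Choose an extension of $(s,A^*)$ that decides $\varphi$ and has as few new points above $\operatorname{top}(s)$ as possible. Say it forces $\varphi$. Suppose it has such a new point, and write its stem as $t^\frown\langle(y,B),c\rangle$. Put $i=o(y)$ and $A'=A_{t,0,i}$. Since $(y,c)\in A'$, alternative (b) holds for $A'$. We show that $(t,A^*\cap A')\Vdash\varphi$, contradicting minimality.

Let $q\le(t,A^*\cap A')$. Consider the first point of $q$ above $\operatorname{top}(t)$ that has order at least $i$; it may be $x$. If its order exceeds $i$, insert a point of order $i$ immediately before it. So we may assume that this first point $z$ has order exactly $i$. Let $d$ be the collapse following it. By (b),
$$t'=t^\frown\langle(z,A'|z),d\rangle\in X^0.$$
All points of $q$ between $\operatorname{top}(t)$ and $z$ have order less than $i$. Hence $q\le(t',A^*)$, and $q\Vdash\varphi$. ∎

Now let $u$ be a point of order $\ell$, and put $\kappa=\kappa_u$. Let $G$ be generic for $\mathbb R=\mathbb R(\rho,u)$ below a condition with $n=0$. Let $C$ consist of $\rho$ and the cardinals $\kappa_y$ for points $y$ in stems of conditions in $G$.

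**Lemma 4.3.** The set $C$ is club in $\kappa$ and has order type $\omega^\ell$. No subsets of $\rho$ are added. In $V[G]$, $\kappa=\aleph_{\sigma+\omega^\ell}$ is a strong limit cardinal.

*Proof.* If $\nu_k\le\beta<\nu_{k+1}$ in a condition, then shrinking $A_{k+1}$ to pairs above $\beta$ forces $\max(C\cap(\beta+1))=\nu_k$. Thus $C$ is closed in $\kappa$.

Consider $C\cap(\nu_k,\nu_{k+1})$ for a condition in $G$, and let $o=o(x_{k+1})$. This set is empty if $o=0$. If $o>0$, all its points have order less than $o$, and each such order occurs cofinally in $\nu_{k+1}$.

By induction on $o>0$, this set has order type $\omega^o$. Indeed, each proper initial segment is covered by finitely many intervals of lower order and their endpoints, so it has type less than $\omega^o$. Conversely, for each $i<o$ the set contains infinitely many successive intervals of type at least $\omega^i$. In particular, $C$ is unbounded in $\kappa$ and has type $\omega^\ell$.

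Below a condition $p$, the forcing is the product $\mathbb B_0\times\dots\times\mathbb B_n$, where $\mathbb B_k$ is $\mathbb R(\nu_k,x_{k+1})$ below $\langle c_k,(x_{k+1},A_{k+1})\rangle$. The product $\mathbb B_{<k}$ of the first $k$ factors has size less than $\nu_k^*$.

Let $\dot X$ name a subset of some $\beta<\nu_k^*$, where $k\le n$. Consider the $\mathbb B_n$-statements "$b\Vdash_{\mathbb B_{<n}}\xi\in\dot X$", for $b\in\mathbb B_{<n}$ and $\xi<\beta$. There are fewer than $\nu_n^*$ of them. By Lemma 4.2 each can be decided without adding points, and such extensions are $\nu_n^*$-closed. So one extension decides them all, and it reduces $\dot X$ to a $\mathbb B_{<n}$-name. Repeating this reduces $\dot X$ to a $\mathbb B_{<k}$-name.

By density, for $\nu\in C$ every bounded subset of $\nu^*$ lies in the extension by the part of $G$ below $\nu$. That forcing has size less than $\nu^*$, and it is trivial if $\nu=\rho$. Hence $\nu^*$ is preserved, $\kappa$ remains a strong limit, and no subsets of $\rho$ are added.

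If $\nu<\nu'$ are consecutive in $C$, then the point at $\nu'$ has order $0$, and $G$ adds a generic for $\mathbb C(\nu,\nu')$. So the cardinals surviving in $[\nu,\nu')$ form a nonempty set of order type at most $\gamma+2$. Since $(\gamma+2)\cdot\omega^\ell=\omega^\ell$, we get $\kappa=\aleph_{\sigma+\omega^\ell}$. ∎

**Lemma 4.4.** $\mathbb R$ has bounded reading.

*Proof.* For $\rho\le\zeta<\kappa$, let $G_\zeta$ be the set of stems of conditions in $G$ whose top is $\max(C\cap(\zeta+1))$. Any two members of $G_\zeta$ are $\preceq$-compatible, as one sees by truncating a common extension in $G$.

Define $\pi(\zeta,e)=e(s)$ if $e$ is a $2$-valued function and $\operatorname{dom}e\cap G_\zeta=\{s\}$. Let $\pi$ be $0$ elsewhere.

Let $\dot X$ name a function $\kappa\to2$. The stems with top at most $\zeta$ form a $\kappa$-cc poset under $\preceq$. This is because the last collapse comes from a $\kappa$-cc poset, and there are fewer than $\kappa$ possibilities for the rest of the stem.

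By Lemma 4.2, this poset has a maximal antichain $W_\zeta$ such that, for each $s\in W_\zeta$, some $(s,A_{\zeta,s})$ forces $\dot X(\zeta)$ to equal a value $e_\zeta(s)$. Put $b(\zeta)=(\zeta,e_\zeta)$, which is in $V_\kappa$.

By (F1), there is a large $A^*$ such that, whenever $(y,c)\in A^*$ and $\rho\le\zeta<\kappa_y$,
$$W_\zeta\in V_{\kappa_y}\quad\text{and}\quad(y,c)\in\bigcap_{s\in W_\zeta}A_{\zeta,s}.$$
Conditions $p=(t,A)$ with $A\subseteq A^*$ are dense. We show that such a $p$ forces $\dot X(\zeta)=\dot\pi(b(\zeta))$ for every $\zeta\ge\operatorname{top}(t)$.

Take $q\le p$. Shrink the sets attached to its points above $\zeta$ so that they contain only pairs above $\zeta$. Let $y$ be the first point of $q$ above $\zeta$, and let $s_0$ be the part of $q$ preceding $y$.

Choose $s\in W_\zeta$ compatible with $s_0$. Both stems lie in $V_{\kappa_y}$. So they have a common $\preceq$-extension in $V_{\kappa_y}$, whose last collapse is the union of their last collapses. Substitute it for $s_0$ to obtain $q'\le q$.

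By the choice of $A^*$, we have $q'\le(s,A_{\zeta,s})$. Also $q'$ forces $\max(C\cap(\zeta+1))=\operatorname{top}(s)$. Hence $q'$ forces $W_\zeta\cap G_\zeta=\{s\}$ and $\dot X(\zeta)=e_\zeta(s)=\dot\pi(b(\zeta))$. ∎

### Proof of Theorem A

Choose $\sigma<\theta$ with $\sigma+\omega^\ell=\theta$ and $\rho=\aleph_\sigma>\theta$. Put $\chi=\kappa^{+\gamma}$.

Use Laver's preparation [L], started above $\rho$, to make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. This keeps GCH at and above $\kappa$. Next add $\chi$ Cohen subsets of $\kappa^+$. Now $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\chi=\chi^{\kappa^+}$. The branches of the tree ${}^{<\kappa^+}2$ therefore give an almost disjoint family of size $\chi$.

Force with a $(\kappa,\chi)$-preparation. In the resulting model $\kappa$ is supercompact, $2^\kappa=2^{\kappa^+}=\chi$, and $U(\kappa^+,\kappa)$ holds.

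Finally force with $\mathbb R$, using a point from Lemma 4.1. Lemma 4.3 gives (1). Since $\mathbb R$ is $\kappa^+$-cc and has size at most $\chi$, (2) holds. Lemmas 2.1 and 4.4 give (3). No step adds subsets of $\rho$. ∎

## 5. The optimal hypothesis

We use two theorems of Gitik.

* The failure of the Singular Cardinal Hypothesis implies the consistency of $o(\kappa)=\kappa^{++}$ [G2]. This gives one direction of Theorem B.
* If $o(\kappa)=\kappa^{++}$ is consistent, then so is GCH together with an elementary $j:V\to M$ such that $\operatorname{crit}(j)=\kappa$, ${}^\kappa M\subseteq M$ and $(\kappa^{++})^M=\kappa^{++}$ ([G1]; see also [FH]).

Assume GCH, fix such a $j$, and put $\chi=\kappa^{++}$. Passing to the derived extender, we may assume
$$M=\{j(F)(\beta):F:\kappa\to V,\ \beta<\chi\}.$$
Closure under $\kappa$-sequences is retained, since by GCH a $\kappa$-sequence of ordinals below $\chi$ is coded in $M$ by a single such ordinal.

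### 5.1 The first lift

For regular $\nu$, almost disjoint families of $\nu^{++}$ subsets of $\nu^+$ exist in ZFC. Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that uses a $(\nu,\nu^{++})$-preparation at each Mahlo $\nu<\kappa$. Let $G$ be $\mathbb P$-generic and put $V_0=V[G]$.

Let $Q\in M[G]$ be the preparation used at stage $\kappa$ of $j(\mathbb P)$, with almost disjoint family $\langle S_\alpha:\alpha<\chi\rangle$. The model $M[G]$ is closed under $\kappa$-sequences in $V_0$. So the system defining $Q$ is also a system in $V_0$, with the same poset, and Lemmas 3.1–3.3 apply there.

Let $g$ be $Q$-generic over $V_0$. Put $V_1=V_0[g]$ and $g_\alpha=g\cap Q(\alpha)$. By the chain condition, $M[G][g_\alpha]$ is closed under $\kappa$-sequences in $V_0[g_\alpha]$ for each $\alpha\le\chi$.

In $M[G][g]$, the rest of $j(\mathbb P)$ is $\chi^+$-closed and has $j(\kappa)$ maximal antichains. The ordinal $j(\kappa)$ is the union of the $\kappa^+$ sets $j(F)[\chi]$, for $F:\kappa\to\kappa$ in $V$. Each of these lies in $M$ and has size at most $\chi$ there. So we can build a generic $H\in V_1$ in $\kappa^+$ steps, and lift to
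$$j:V_0\to M_1=M[G][g][H].$$
The model $M_1$ is closed under $\kappa$-sequences in $V_1$. The same argument therefore gives an $M_1$-generic $K\in V_1$ for $\operatorname{Col}(\kappa^{+3},{<}j(\kappa))^{M_1}$. Fix $Q$-names in $V_0$ for $H$ and $K$.

We must add an $M_1$-generic filter on $j(Q)$ that contains $j[g]$. For genericity it suffices to meet $j(\vec W)(\kappa)$ for every sequence $\vec W=\langle W_\nu:\nu<\kappa\rangle\in V_0$ of maximal antichains of $Q$. Indeed, a dense open set in $M_1$ has the form $j(F)(\beta)$, where $\beta<\chi$ and $F\in V_0$ has dense open values. Take $W_\nu\subseteq\bigcap_{\beta'<|\nu|^{++}}F(\beta')$.

### 5.2 Simple names and master conditions

Fix in $M$ a sequence of surjections $\varphi_\alpha:\kappa^+\to\alpha+1$, for $\alpha<\chi$. Let $m^g$ and $f^g_\alpha$ be the objects added by $g$. Put
$$z=(\kappa,\ m^g,\ \langle\varphi_\alpha,S_\alpha,f^g_\alpha:\alpha<\chi\rangle).$$
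This is an element of $M_1$ of rank less than $j(\kappa)$.

For $\alpha<\chi$, a $Q$-name $\dot x\in V_0$ is *$\alpha$-simple* if $\Vdash_Q\dot x=j(F)(\dot z,\alpha)$ for some $F\in V_0$ with domain $(V_\kappa)^{V_0}\times\kappa$. *Simple* means $0$-simple. We identify names that are forced to be equal, and usually omit dots. All assertions about names below are to be forced by the trivial condition.

**(S1)** The objects $z$ and $j(x)$, for $x\in V_0$, are simple, and $\alpha$ is $\alpha$-simple. An existential statement true in $M_1$ with $\alpha$-simple parameters has an $\alpha$-simple witness.

For the second assertion, choose witnesses pointwise in $V_0$ and apply $j$.

**(S2)** A sequence in $V_0$ of at most $\kappa$ many $\alpha$-simple names gives an $\alpha$-simple name for the sequence. Every element of $H(\kappa^+)^{V_0}$ is simple.

For the first assertion, use $F(z',\beta)=\langle F_i(z',\beta):i<\nu\rangle$, where $\nu$ is the first coordinate of $z'$. For the second, code the element by $x\subseteq\kappa$ and use $x=j(x)\cap\kappa$.

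**(S3)** If $\beta\le\alpha+1$, then $\beta$-simple names are $\alpha$-simple. Every $\alpha$-simple name has the form $\Psi(\alpha)$ for a simple function $\Psi$ with domain $\chi$.

The first assertion holds because each $\beta\le\alpha$ equals $\varphi_\alpha(\zeta)$ for some $\zeta<\kappa^+$. For the second, take $\Psi=j(F)(z,\cdot){\restriction}\chi$.

**(S4)** If $Z\in V_0$ has size at most $\kappa^+$, there are at most $\kappa^+$ many $\alpha$-simple names for elements of $j(Z)$.

Here $F$ can be taken with values in $Z$, and $(\kappa^+)^\kappa=\kappa^+$ in $V_0$.

Consider pairs $N=(A,\delta)\in V_0$ with $A\in[\chi]^{\le\kappa}$ and $\delta<\kappa^+$, ordered by componentwise inclusion. Call $N$ *good* if:

* $S_\alpha\cap S_\beta\subseteq\delta$ for distinct $\alpha,\beta\in A$;
* $a^e\subseteq A$ whenever $\alpha\in A$, $h_\alpha(\max\bar\xi)<\delta$ and $e\in E_\alpha(\bar\xi)$.

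Closing off in $\omega$ steps shows that every pair is contained in a good one. Increasing unions of at most $\kappa$ good pairs are good.

For good $N$, let $Q_N=\{p\in Q:a^p\subseteq A,\ w^p\subseteq\Omega_\delta\}$ and $p|N=(p|A){\restriction}\delta$. For $p\in Q$, the second clause gives $p|N\in Q_N$, and the first gives $p\le p|N$. So $g\cap Q_N$ is directed, and it has size at most $\kappa$. Hence
$$p_N=\bigcup j[g\cap Q_N]$$
is a condition in $j(Q_N)$.

The condition $p_N$ is full, with vertex set $j[\Omega_\delta]$ and index set $j[A]$. It is the pointwise $j$-image of the parts of $m^g$ and of the $f^g_\alpha$, for $\alpha\in A$, that lie below height $\delta$. By (S2) and (S3), the maps $j{\restriction}\delta$, $j{\restriction}\Omega_\delta$ and $j{\restriction}(A\cap\alpha)$ are $\alpha$-simple. Therefore $p_N|j(\alpha)$ is $\alpha$-simple for every $\alpha<\chi$.

Call a vertex of $j(\Omega)$ *nonstandard* if it is not in $j[\Omega]$.

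### 5.3 An auxiliary forcing

In $V_0$, let $\mathbb T$ consist of the triples $(N,r,L)$, where $N=(A,\delta)$ is good and $r,L$ are $Q$-names satisfying:

**(T1)** $r\in j(Q_N)$ is full and $r\le p_N$.

**(T2)** $L$ is a partial function from $w^r$ to $\chi$. If $\alpha\in A$ and $v$ is a nonstandard value of $f^r_{j(\alpha)}$, then $L(v)=\alpha$.

**(T3)** $L$ is simple, and $r|j(\alpha)$ is $\alpha$-simple for every $\alpha<\chi$.

We call $L(v)$ the *label* of $v$. Put $(N',r',L')\le(N,r,L)$ if $N'\supseteq N$ and it is forced that $r'\le r$ and $L'\supseteq L$.

The poset $\mathbb T$ is $\kappa^+$-closed in $V_0$, by taking unions. For (T1), note that $p_{\bigcup N_i}=\bigcup p_{N_i}$ is the greatest lower bound of the $p_{N_i}$. For (T3), use (S2). By (S4), $|\mathbb T|\le\chi$.

**Lemma 5.1.** Let $(N_k,r_k,L)\in\mathbb T$ for $k=0,1$, where $N_k=(A_k,\delta)$. Suppose that for some $\alpha^*<\chi$,
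$$A_0\cap A_1\subseteq\alpha^*\quad\text{and}\quad r_0|j(\alpha^*)=r_1|j(\alpha^*).$$
Let $N=(A,\delta')\supseteq N_0,N_1$ be good. Let $\vec W\in V_0$ be a $\kappa$-sequence of maximal antichains of $Q$, all contained in $Q_N$. Then the two conditions have a common extension $(N,r,L')$ such that $r$ extends a member of $j(\vec W)(\kappa)$.

The two given conditions may be equal.

*Proof.* **Step 1: the union.** Put $s=r_0\cup r_1\cup p_N$. The conditions $r_0$ and $r_1$ have the same vertices and colouring, and they agree at common indices. Their vertex set meets that of $p_N$ in $j[\Omega_\delta]$, where the colourings agree. At an index $j(\alpha)$ with $\alpha\in A_k$, the condition $p_N$ adds to $r_k$ only values of height at least $j(\delta)$. So $s$ is a precondition.

By goodness of $N_k$, these added values are distinct for distinct indices. Thus $s\le r_k$. The values that $s$ adds to $p_N$ at an index $j(\alpha)$ are nonstandard and have label $\alpha$. Thus $s\le p_N$.

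Suppose $\bar v$ is coloured and is covered by $\beta$ in $s$. If $\bar v$ lies in $w^{r_0}$, then it is covered by $\beta$ in $r_k$ when $\beta\in a^{r_k}$, and in $p_N$ when $\beta$ is in neither $a^{r_k}$. If $\bar v$ lies in $w^{p_N}$, then it is covered by $\beta$ in $p_N$ when $\beta\in j[A]$, and in some $r_k$ otherwise. All three conditions are full, so (C1) holds for $s$.

An uncoloured tuple has an entry outside $w^{r_0}$ and an entry outside $w^{p_N}$. Writing $\lambda=(j{\restriction}A)^{-1}$, we obtain:

$(\ddagger)$ If an uncoloured tuple is covered by $\beta$ in $s$, then $\beta\in j[A]$, the tuple has an entry outside $w^{p_N}$, and every such entry has label $\lambda(\beta)$.

In particular $\beta$ is unique, so (C2) holds and $s\in j(Q)$.

It remains to extend $s$ without losing (T3). To do this we extend a simple family of candidates for $(s,\lambda)$ simultaneously.

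**Step 2: candidates.** For a pair $y=(s_y,\lambda_y)$ with $s_y\in j(Q)$ and $\lambda_y:j[A]\to\chi$, write $y|\beta=(s_y|\beta,\lambda_y{\restriction}\beta)$. Let $y^*=(s,\lambda)$. Then $y^*|j(\alpha)$ is $\alpha$-simple for every $\alpha<\chi$, and it equals $y^*$ for large $\alpha$.

By (S2) and (S3), there are a simple function $\Psi$ on $\chi$ and a simple sequence $\langle\Psi_\beta:\beta\in j[A]\rangle$ such that
$$y^*\in\operatorname{ran}\Psi,\qquad y^*|(\beta+1)=\Psi_\beta(\lambda(\beta))\quad(\beta\in j[A]).$$

Choose $\varepsilon<\kappa^+$ such that the sets $S_\alpha\cap\varepsilon$, for $\alpha\in A$, are distinct. Put
$$Z_{j(\alpha)}=\{\alpha'<\chi:S_{\alpha'}\cap\varepsilon=S_\alpha\cap\varepsilon\}.$$
Since each $S_\alpha\cap\varepsilon$ is in $H(\kappa^+)^{V_0}$, the sequence $\langle Z_\beta:\beta\in j[A]\rangle$ is simple. Its terms are pairwise disjoint, and $\lambda(\beta)\in Z_\beta$.

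In $M_1$, let $Y$ be the set of those pairs $y\in\operatorname{ran}\Psi$ of the above form such that:

1. $s_y|0=s|0$ and $j[A]\subseteq a^{s_y}$;
2. $\lambda_y(\beta)\in Z_\beta$ and $y|(\beta+1)=\Psi_\beta(\lambda_y(\beta))$ for all $\beta\in j[A]$;
3. $(\ddagger)$ holds with $(s_y,\lambda_y)$ in place of $(s,\lambda)$.

All parameters in this definition are simple. So $Y$ is simple, $y^*\in Y$, and $|Y|\le\chi<j(\kappa)$ in $M_1$.

**Step 3: a condition indexed by a tree.** Work in $M_1$. Let $I$ be the tree of nodes $(\beta,y|(\beta+1))$, for $\beta<j(\chi)$ and $y\in Y$, ordered by restriction. Each $y\in Y$ determines a branch $b_y$ isomorphic to $j(\chi)$.

Give a node of level $\beta$ the data at stage $\beta$ of the system for $j(Q)$, copied along its predecessors. This defines a system on $I$, at the cardinal $j(\kappa)$. Call its poset $Q^*$. Each $Q^*(b_y)$ is a copy of $j(Q)$.

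Let $\mathbf p$ be the union, over $y\in Y$, of the copies of $s_y$ along $b_y$. By clause 1 and the definition of the nodes, $\mathbf p$ is a precondition, and $\mathbf p|b_y$ is the copy of $s_y$. Property (C1) is inherited from the branches.

For (C2), suppose an uncoloured tuple is covered by both $(\beta,y|(\beta+1))$ and $(\beta',y'|(\beta'+1))$. Clause 3 gives $\lambda_y(\beta)=\lambda_{y'}(\beta')$. Since the $Z_\beta$ are disjoint, clause 2 gives $\beta=\beta'$, and then $y|(\beta+1)=y'|(\beta+1)$. So the two nodes coincide. Hence $\mathbf p\in Q^*$.

By Lemma 3.2, the copy of $j(\vec W)(\kappa)$ along each $b_y$ is a maximal antichain of $Q^*$. By $j(\kappa)$-closure, there is a full $\mathbf q\le\mathbf p$ that extends a member of each of these antichains. By (S1) we may take $\mathbf q$ simple.

For each node $(\beta,y|(\beta+1))$ with $\beta\in j[A]$, give the label $\lambda_y(\beta)$ to the new values of $\mathbf q$ at that node. These nodes belong to $a^{\mathbf p}$. So by $(*)$ this defines a function $L''\supseteq L$, and $L''$ is simple.

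Let $r'\in j(Q)$ correspond to $\mathbf q|b_{y^*}$. It is full, it extends $s$, and it extends a member of $j(\vec W)(\kappa)$. For $\alpha\in A$, each nonstandard value of $f^{r'}_{j(\alpha)}$ has $L''$-label $\alpha$. For every $\alpha<\chi$, the restriction $r'|j(\alpha)$ is definable from $\mathbf q$, $j(\alpha)$ and $y^*|j(\alpha)$, so it is $\alpha$-simple.

Finally put $r=r'|j(N)$ and $L'=L''{\restriction}w^r$. The conditions $r_0,r_1,p_N$ and the members of $j(\vec W)(\kappa)$ all lie in $j(Q_N)$, and restriction preserves $\le$. So $(N,r,L')$ is as required. ∎

**Corollary 5.2.** $\mathbb T$ is $\chi$-cc in $V_0$.

*Proof.* Take $\chi$ conditions. Since $(\kappa^+)^\kappa=\kappa^+$, we may assume that they have the same $\delta$ and that their sets $A$ form a $\Delta$-system, with root contained in some $\alpha^*<\chi$. By (S4), we may also assume that they have the same $L$ and the same $r|j(\alpha^*)$. Any two of them are then compatible by Lemma 5.1. ∎

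### 5.4 Proof of Theorem B

Let $\Gamma$ be $\mathbb T$-generic over $V_1$, and put $V_2=V_1[\Gamma]$. By Easton's lemma, $Q$ remains $\kappa^+$-cc in $V_0[\Gamma]$, and $\Gamma$ adds no $\kappa$-sequences over $V_0[g_\alpha]$ for any $\alpha\le\chi$. Together with Corollary 5.2, this shows that $V_2$ and $V_0$ have the same cardinals. In $V_2$ the cardinal $\kappa$ is inaccessible. Counting names, and using the distinct functions $f^g_\alpha{\restriction}\kappa$, gives $2^\kappa=2^{\kappa^+}=\chi$.

*There is a point of order $1$ at $\kappa$ in $V_2$.* Use the parameters $\rho=\aleph_0$, $\ell=1$ and $\gamma=2$ in §4.

The interpretations of the names $r$ occurring in $\Gamma$ generate a filter $g^*$ on $j(Q)$. Apply Lemma 5.1 with two equal conditions. By density, $g^*$ contains $j[g]$ and meets every $j(\vec W)(\kappa)$. So $g^*$ is $M_1$-generic, and in $V_2$ we can lift to
$$j:V_1\to M_1[g^*].$$

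In $M_1$, the poset $j(Q)$ is $j(\kappa)$-closed. The collapse for which $K$ is generic remains $j(\kappa)$-cc after forcing with it, and so acquires no new maximal antichains. Hence $K$ is generic over $M_1[g^*]$.

The models $V_1$ and $V_2$ have the same $V_{\kappa+1}$. Given $\kappa$ open subsets of $P_0(\kappa)$, the collapse conditions deciding all of them form a dense set in $M_1[g^*]$. Thus $K$ satisfies $(\dagger)$. Also $(\kappa,\langle\rangle)$ is a point in $M_1[g^*]$, where $2^\kappa=\kappa^{++}$. The proof of Lemma 4.1, with $K_0=K$, now gives the required point.

*$U(\kappa^+,\kappa)$ holds in $V_2$.* Let $c\in V_2$ be a $\kappa$-colouring of $\kappa^+$. Since $Q$ is $\kappa^+$-cc in $V_0[\Gamma]$, we have $c\in V_0[\Gamma][g_\alpha]$ for some $\alpha<\chi$. For each $\eta<\kappa^+$, the restriction $c_\eta$ of $c$ to tuples from $\eta+1$ therefore lies in $V_0[g_\alpha]$. By closure it lies in $M[G][g_\alpha]$.

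Let $\mathcal Z$ be the set of all $\kappa$-colourings of successor ordinals below $\kappa^+$ in $M[G][g_\alpha]$. It has size $\kappa^+$ there, because $Q(\alpha)$ is $\kappa^+$-cc and has size $\kappa^+$.

Colour $\mathcal Z$ as follows. If $d_0,\dots,d_{n-1}$ form a chain under inclusion, and $d_k$ is a colouring of $\eta_k+1$, give this tuple the colour $(\bigcup_kd_k)(\eta_0,\dots,\eta_{n-1})$. Give all other tuples colour $0$.

This colouring of $\mathcal Z$ lies in $M[G][g]$, where $m^g$ is universal, so it embeds into $m^g$. The map $\eta\mapsto c_\eta$ embeds $c$ into $\mathcal Z$. Thus $m^g$ is universal in $V_2$.

Now force over $V_2$ with $\mathbb R$. By Lemma 4.3, $\kappa$ becomes $\aleph_\omega$ and remains a strong limit. By the chain condition and the size of $\mathbb R$, we have $2^{\aleph_\omega}=\aleph_{\omega+2}$. By Lemmas 2.1 and 4.4, $U(\aleph_{\omega+1},\mu)$ holds whenever $2\le\mu<\aleph_\omega$. ∎
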